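\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
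\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\title[Interacting fields and the algebra of an observer]{Interacting quantum fields and the algebra of an observer on smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which observables of a self-interacting scalar quantum field can be built from the field in a given region. On every smooth globally hyperbolic spacetime of dimension at least three, for every polynomial interaction of degree at least three, and to all orders of renormalized perturbation theory, we show that the field in a connected open set $\calO$ generates all observables of the causal hull $J^+(\calO)\cap J^-(\calO)$. This is a timelike tube theorem that needs neither an analytic metric nor an analytic state, and its region is in general larger than the one in the theorems of Borchers, Araki, and Strohmaier and Witten. If the Cauchy surfaces are non-compact, Hadamard states that agree on an open set agree on its causal hull even when the set is disconnected. Both statements are false for free fields.
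\end{abstract}

\maketitle

\section{Introduction}

A quantum field $\Phi$ on Minkowski spacetime is determined in a double cone by its values near the axis. More precisely, the operators $\Phi(f)$ with $f$ supported in a thin tube around a timelike segment generate all observables of the double cone spanned by the segment. This is the timelike tube theorem of Borchers and Araki (\cite{Bo,Ar}). It rests on the spectrum condition, which gives matrix elements of the field enough analyticity for a unique continuation argument.

On a curved spacetime $(M,g)$ the corresponding problem is to find the observables that are accessible to an observer. It is basic to the proposal to attach algebras to worldlines in the presence of gravity (\cite{Wi}). Causality suggests an answer. An observer confined to an open set $\calO$ can send a signal to a point and receive a reply exactly if that point lies in the {\sl causal hull}
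$$
 \hO = J^+(\calO)\cap J^-(\calO).
$$
Strohmaier and Witten (\cite{SW1,SW2}) showed that the field in $\calO$ generates the algebra of the timelike envelope, the part of $\hO$ that is reached by deforming timelike curves with fixed endpoints. They assume that the metric is real analytic and that the theory has an analytic state. For linear fields one can neither enlarge the envelope to the hull nor allow arbitrary smooth coefficients (see Section \ref{freesec}).

In this paper we show that these limitations disappear when the field interacts. The physical reason is that the observer can then perform scattering experiments. Three wave packets of high frequency are sent from $\calO$ so that they collide at a point $x$. The collision produces a fourth packet, which returns to $\calO$, and whose amplitude and phase depend on the field that the packets have met. The outcome of this experiment is a triple commutator
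\begin{equation}\label{triple}
 [[[\Phi(f_0),\Phi(f_1)],\Phi(f_2)],\Phi(f_3)], \qquad f_j\in C_0^\infty(\calO),
\end{equation}
and so belongs to the algebra of $\calO$. For a free field it is zero.

We work in renormalized perturbation theory (\cite{BF,HW1,HW2,Re}), in which interacting fields on four-dimensional curved spacetimes are constructed as formal power series in the coupling $\lambda$. The spacetime is smooth and globally hyperbolic of dimension $d\geq 3$. The interaction is $\lambda V$, where $V$ is a polynomial of degree $p\geq3$ in the field whose leading coefficient vanishes nowhere. The main example is the quartic interaction in four dimensions. Stated informally, our results are as follows.

\medskip
{\bf Causal hull theorem,} (Theorem \ref{main}): If $\calO$ is connected, every observable of $\hO$ is a weak limit of polynomials in the fields $\Phi(f)$, $f\in C_0^\infty(\calO)$, with coefficients that are Laurent series in $\lambda$. In particular, a bounded operator that commutes weakly with the field in $\calO$ commutes weakly with the field in $\hO$.

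\medskip
{\bf Disconnected regions,} (Theorem \ref{main2}): If the Cauchy surfaces are non-compact, the approximation holds for arbitrary $\calO$ in the sense of expectation values in Hadamard states. Two such states with the same correlation functions in $\calO$ therefore agree in $\hO$.
\medskip

For example, the correlation functions in two small balls around timelike separated points of Minkowski spacetime determine the state in the entire double cone between them.

Strohmaier and Witten raise the problem of non-analytic spacetimes in \cite{SW1}. The earlier result in this direction, due to Strohmaier (\cite{St}), concerns the free field and requires analyticity in time. We know of no previous timelike tube theorem on general smooth spacetimes of dimension at least three. Our theorems concern formal power series, so they do not contain the non-perturbative theorem of \cite{SW1}. On the other hand, they make no hypothesis on the existence of special states.

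The use of colliding waves to overcome the failure of unique continuation comes from inverse problems, where it was introduced by Kurylev, Lassas and Uhlmann (\cite{KLU}). We borrow the configuration of three nearly parallel incoming waves from \cite{CLOP}. The calculation with Gaussian beams that we need for $p=4$ is essentially that of Feizmohammadi and Oksanen (\cite{FO}), who recover a potential in a cubic wave equation. Disjoint sources and receivers are treated in \cite{FLO}, and unknown sources in \cite{LLPT}. These are uniqueness theorems for classical equations. To reach an algebra of operators we add three ingredients. We read the high frequency limits as limits of Poisson brackets, which allows them to be iterated. We prove a regularity result that admits the singular matrix elements arising from bounded operators. Finally, we show that the tree level statement implies the statement to all orders, without any estimate of loop graphs.

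The plan is as follows. Section \ref{beamsec} collects the causal geometry and the facts about Gaussian beams. Section \ref{classsec} treats the classical field, exactly in the coupling. Section \ref{qftsec} sets up the interacting quantum field and discusses the free field as an example. The two theorems are stated and proved in Section \ref{mainsec}. Two arguments with wavefront sets are placed in the appendices.

\section{Null geodesics and Gaussian beams}\label{beamsec}

Throughout, $(M,g)$ is a connected smooth globally hyperbolic spacetime of dimension $d\geq3$ and signature $(+,-,\ldots,-)$. We fix a smooth time function $t$ whose level sets are spacelike Cauchy surfaces. The metric is used to identify vectors with covectors and to integrate functions. We fix $\mu\in C^\infty(M,\R)$ and put
$$
 P=\Box+\mu .
$$
For $q\in C^\infty(M,\C)$ let $G_q^+$ and $G_q^-$ be the retarded and advanced Green operators of $P+q$ (\cite{BGP}). They are transposes of each other. We write $G_q=G_q^+-G_q^-$ and omit the subscript if $q=0$.

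\subsection{Exchanging light signals with a region}

We use the standard facts of causality theory (\cite[Ch.~14]{ON}). The causal hull of a set is causally convex, and it is open or compact if the set is. The relations $y\in\partial J^+(x)$ and $x\in\partial J^-(y)$ both mean that $y\in J^+(x)\setminus I^+(x)$. If they hold and $x\neq y$, the two points are joined by an achronal null geodesic segment.

\begin{definition}
For an open set $\calO$ let $\calO^\sharp$ be the set of points $x$ such that $\calO$ meets both $\partial J^-(x)$ and $\partial J^+(x)$.
\end{definition}

\begin{lemma}\label{sharp}
The set $\calO^\sharp$ is open, and $\calO\subseteq\calO^\sharp\subseteq\hO$. If $\calO$ is connected, then $\calO^\sharp=\hO$. If the Cauchy surfaces are non-compact, then $\calO^{\sharp\sharp\sharp}=\hO$ for every open $\calO$.
\end{lemma}

\begin{proof}
The inclusions are clear. A connected open set meets $\partial J^\pm(x)$ if and only if it meets both $I^\pm(x)$ and $M\setminus J^\pm(x)$. These are open conditions on $x$, and applying this to the components of $\calO$ shows that $\calO^\sharp$ is open. If $x\in\hO$, then $\calO$ meets both $I^+(x)$ and $I^-(x)$. Since $I^\pm(x)\cap J^\mp(x)=\emptyset$, the statement for connected $\calO$ follows.

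Suppose now that the Cauchy surfaces are non-compact, and let $x\in I^+(y)\cap I^-(z)$ with $y,z\in\calO$. If the topological hypersurface $\partial J^+(y)$ were contained in $I^-(z)$, it would be compact. Its projection to a Cauchy surface along a timelike flow is injective, so the image would be open and compact, which is impossible. Hence some null segment in $\partial J^+(y)$ starting at $y$ leaves $I^-(z)$. It does so at a point $w\in\partial J^+(y)\cap\partial J^-(z)\subseteq\calO^\sharp$. The achronal segments from $y$ to $w$ and from $w$ to $z$ have their endpoints in $\calO^\sharp$ and therefore lie in $\calO^{\sharp\sharp}$. Thus $y$ and $z$ are in the same component of $\calO^{\sharp\sharp}$, and $x\in\calO^{\sharp\sharp\sharp}$.
\end{proof}

\begin{lemma}\label{config}
Let $x\in\calO^\sharp$. There are future directed null vectors $l,n\in T_xM$ with $g(l,n)=1$ and a slab $\calS=\{t_-\leq t\leq t_+\}$ such that
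\begin{enumerate}[(i)]
\item the geodesic with tangent $l$ meets $\calO$ at a time in $(t_-,t(x))$,
\item the geodesic with tangent $n$ meets $\calO$ at a time in $(t(x),t_+)$,
\item $x$ is the only common point of the two geodesics in $\calS$.
\end{enumerate}
These properties persist under small changes of $x$ and of the two null directions.
\end{lemma}

\begin{proof}
The sets $\calO\cap\partial J^\pm(x)$ are non-empty topological manifolds of dimension $d-1\geq2$. Choose $y_+\neq x$ in $\calO\cap\partial J^+(x)$, and let $\gamma_+$ be an inextendible null geodesic through $x$ and $y_+$. Choose $y_-\in\calO\cap\partial J^-(x)$ not on $\gamma_+$, and define $\gamma_-$ likewise. A common point of $\gamma_+$ and $\gamma_-$ at a time in $(t(y_-),t(x))$ would give a causal curve with a corner from $y_-$ to $x$, contrary to $y_-\notin I^-(x)$. Times in $(t(x),t(y_+))$ are excluded in the same way. It suffices to take $t_-$ slightly larger than $t(y_-)$ and $t_+$ slightly smaller than $t(y_+)$.

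Properties (i) and (ii) are open. So is (iii): near $x$ the geodesics separate because their directions differ, and on the rest of $\calS$ they have positive distance.
\end{proof}

If $e$ is a spacelike unit vector orthogonal to $l$ and $n$, then
\begin{equation}\label{leps}
 l_\epsilon=l+\epsilon e+\tfrac12\epsilon^2 n
\end{equation}
is null for every $\epsilon\in\R$. Such an $e$ exists because $d\geq3$.

\subsection{Gaussian beams}

Fix a slab $\calS$. For a family $u_h$, $h\in(0,1]$, and a phase $\theta$ with $\Im\theta\geq0$, we write
$$
 u_h\approx e^{\rmi\theta/h}A_h
$$
if for every $N$ there is a polynomial $A_h$ in $h$, with smooth coefficients, for which the difference is $O(h^N)$ in $C^N(\calS)$. The supports lie in a fixed compact subset of $\calS$. Such relations can be multiplied. When a potential $q$ is present, the coefficients and the errors are understood to be bounded uniformly for $q$ in bounded subsets of $C^\infty(M,\C)$.

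Let $x$ be an interior point of $\calS$ and let $k\in T_xM$ be a non-zero null vector of either time orientation. Let $\gamma(s)$ be the geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=k$. Suppose that $\gamma$ lies in $\calO$ during an open time interval $I\subset(t_-,t_+)$ that does not contain $t(x)$. Choose a monotone function $\rho$ of $t$ with $\rho'\in C_0^\infty(I)$ which is $1$ at $t(x)$ and $0$ on the other side of $I$. In the next statement the sign is $+$ if $I$ precedes $t(x)$ and $-$ otherwise.

\begin{proposition}\label{beam}
There is a smooth function $\theta$ near $\gamma\cap\calS$ with
$$
 \theta|_\gamma=0,\qquad \nabla\theta|_\gamma=\dot\gamma,\qquad \Im\theta\geq c\dist(\cdot,\gamma)^2,\quad c>0,
$$
and there are functions $f_h\in C_0^\infty(\calO\cap t^{-1}(I))$, independent of $q$, such that
$$
 G_q^\pm f_h\approx e^{\rmi\theta/h}A_h^q,\qquad A_h^q=a_0+ha_1^q+\ldots.
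$$
The amplitudes are supported in an arbitrarily thin prescribed neighborhood of $\gamma$. The function $a_0$ does not depend on $q$, and
\begin{equation}\label{phase}
 a_0(x)=1,\qquad a_1^q(x)-a_1^0(x)=\frac{\rmi}{2}\int q\rho\,\der s ,
\end{equation}
where the integral runs along $\gamma$ from the far side of $I$ to $x$. The construction can be made to depend smoothly on $(x,k)$, locally and with uniform estimates.
\end{proposition}

We call $f_h$ a {\sl source with momentum $k$ at $x$}. Distances refer to an auxiliary Riemannian metric.

\begin{proof}
We take the usual Gaussian beam phase, which has the stated properties and for which $g(\nabla\theta,\nabla\theta)$ vanishes to infinite order on $\gamma$ (\cite{Ra}, \cite[Sect.~4]{FO}). With $L_\theta a=2g(\nabla\theta,\nabla a)+(\Box\theta)a$ we have
\begin{equation}\label{conj}
 (P+q)(e^{\rmi\theta/h}a)=e^{\rmi\theta/h}\left(-h^{-2}g(\nabla\theta,\nabla\theta)+\rmi h^{-1}L_\theta+P+q\right)a .
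\end{equation}
Let $\alpha$ solve $2\dot\alpha+(\Box\theta)\alpha=0$ along $\gamma$ with $\alpha(x)=1$. Choose $b\in C_0^\infty(\calO\cap t^{-1}(I))$, supported close to $\gamma$, with $b|_\gamma=2\rmi\alpha\,\der\rho/\der s$, and put $f_h=h^{-1}e^{\rmi\theta/h}b$. We solve
$$
 \rmi L_\theta a_0=b,\qquad \rmi L_\theta a_{j+1}=-(P+q)a_j
$$
to high finite order on $\gamma$, with $a_j=0$ on the far side of $I$, and cut off near $\gamma$. This amounts to solving linear ordinary differential equations for the transversal Taylor coefficients. Since $\dist(\cdot,\gamma)^m e^{\rmi\theta/h}=O(h^{m/2})$, the error in the equation can be made smaller than any given power of $h$ in any given $C^N$-norm. The energy estimates then give the same for the error in the solution.

On $\gamma$ we have $a_0=\alpha\rho$ and $a_1^q-a_1^0=\alpha\beta$ with $2\rmi\dot\beta=-q\rho$, which is \eqref{phase}. Smooth dependence on parameters is inherited from the ordinary differential equations.
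\end{proof}

A source whose momentum is not null produces only a local response.

\begin{lemma}\label{elliptic}
Let $F$ be smooth with compact support in $\calS$, and zero near $\{t=t_\mp\}$. Suppose that $\Im\vartheta\geq0$ and $\sigma=g(\nabla\vartheta,\nabla\vartheta)\neq0$ on $\supp F$. Then
$$
 G_q^\pm(e^{\rmi\vartheta/h}F)\approx-h^2e^{\rmi\vartheta/h}E_h^qF,
$$
where $E_h^q$ is a differential operator with $E_h^q=\sigma^{-1}+O(h)$ and $E_h^q-E_h^0=O(h^2)$.
\end{lemma}

\begin{proof}
Take $E_h^q=\sum_{j\leq m}\big(\sigma^{-1}(\rmi hL_\vartheta+h^2(P+q))\big)^j\sigma^{-1}$ with $m$ large, and use \eqref{conj} and the energy estimates.
\end{proof}

Finally, suppose that $\Theta(x)=0$, $\der\Theta(x)=0$ and $\Im\Theta\geq c\dist(\cdot,x)^2$. If the functions $Q_h$ are supported near $x$ and converge to $Q$ in $C^1$, then rescaling by $h^{1/2}$ gives
\begin{equation}\label{stat}
 h^{-d/2}\int e^{\rmi\Theta/h}Q_h\longrightarrow\kappa\, Q(x)\qquad (h\searrow0).
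\end{equation}
The constant $\kappa$ is a complex Gaussian integral determined by $\Theta$, and in particular $\kappa\neq0$.

\section{Iterated brackets in classical field theory}\label{classsec}

We first study the classical counterpart of \eqref{triple}. Fix an integer $p\geq3$ and $v\in C_0^\infty(M,\R)$. The linearization of the equation $P\vp+v\vp^{p-1}/(p-1)!=0$ at $\vp$ is $P+q$, where
$$
 q=\frac{v\,\vp^{p-2}}{(p-2)!}.
$$
We write $q'$ and $q''$ for the derivatives of $q$ with respect to the value of $\vp$. The configuration $\vp$ will be an arbitrary element of $C^\infty(M,\C)$ and need not solve the equation.

\subsection{The Peierls bracket}

Let $\mathcal F$ be the space of continuous functions on $C^\infty(M,\C)$ that are holomorphic along complex lines, with the topology of uniform convergence on bounded sets. It contains the functions $\vp(f)=\int f\vp$ and $\vp(x)$. By the energy estimates, $G_q^\pm f$ depends holomorphically on $\vp$ and is bounded on bounded sets. Its derivative in the direction $\psi$ is
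\begin{equation}\label{resolvent}
 \partial_\psi G_q^\pm f=-G_q^\pm(q'\psi\, G_q^\pm f).
\end{equation}
The Peierls bracket of $X\in\mathcal F$ with $\vp(f)$ is
$$
 (D_fX)(\vp)=\frac{\der}{\der z}X(\vp+zG_qf)\Big|_{z=0}.
$$
Cauchy's formula shows that $D_f$ is a continuous operator on $\mathcal F$.

\begin{definition}
An {\sl iterated bracket in $\calO$} is a function $D_{f_m}\cdots D_{f_1}\vp(f_0)$ with $m\geq0$ and $f_j\in C_0^\infty(\calO)$. We denote by $\calL(\calO)\subseteq\mathcal F$ the closed linear span of the iterated brackets in $\calO$ and the constants.
\end{definition}

The space $\calL(\calO)$ is invariant under $D_f$ for $f\in C_0^\infty(\calO)$. By \eqref{resolvent}, an iterated bracket $X$ is a finite sum of tree integrals with Green operators on the edges, so its derivative $\der X(\vp)$ is a test function. This test function is supported in $\hO$. Indeed, on a causally convex open set containing $\supp f$ the function $G_qf$ depends only on the restriction of $q$ to that set.

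Let $r(\vp)=\vp+O(\vp^{p-1})$ be the formal power series in $\vp$ that solves
\begin{equation}\label{moller}
 r=\vp-G^+\left(\frac{v\,r^{p-1}}{(p-1)!}\right).
\end{equation}
On formal series of tree integrals we have the free Poisson bracket $\{X,Y\}=\int\der X\,G\,\der Y$. It satisfies the Jacobi identity because $G$ is antisymmetric and independent of $\vp$. With $q$ evaluated at $r(\vp)$ we have $\der r=(1+G^+q)^{-1}$ and $(1+G^+q)G_q(1+qG^-)=G$. This gives the well known identity (\cite{DF2,HaR})
\begin{equation}\label{intertwine}
 \{X\circ r,\vp(f)\circ r\}=(D_fX)\circ r ,
\end{equation}
in which an iterated bracket $X$ is identified with its Taylor series at $0$.

\begin{lemma}\label{iterate}
If $\calU$ is open and $\vp(x)\in\calL(\calO)$ for all $x\in\calU$, then $\calL(\calU)\subseteq\calL(\calO)$.
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\calU)$. Riemann sums show that $\vp(f)\in\calL(\calO)$, so it suffices to prove that $D_f$ preserves $\calL(\calO)$. Let $X=D_{f_m}\cdots D_{f_1}\vp(f_0)$ be an iterated bracket in $\calO$. By \eqref{intertwine}, $X\circ r$ is a nested bracket of the series $Y_j=\vp(f_j)\circ r$, and $(D_fX)\circ r=-\{\vp(f)\circ r,X\circ r\}$. The Jacobi identity expresses the operator $\{\,\cdot\,,X\circ r\}$ as a polynomial in the operators $\{\,\cdot\,,Y_j\}$. We use \eqref{intertwine} again and invert $r$. It follows that $D_fX$ has the same Taylor series as a polynomial in the $D_{f_j}$ applied to $\vp(f)$. Both functions are entire, so they agree, and $D_fX\in\calL(\calO)$. The claim follows by continuity of $D_f$.
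\end{proof}

\subsection{Recovering the field from a collision}

\begin{proposition}\label{collision}
If $x\in\calO^\sharp$ and $v(x)\neq0$, then $\vp(x)\in\calL(\calO)$.
\end{proposition}

\begin{proof}
{\sl Step 1: The bracket.} Take $l$, $n$ and $\calS$ from Lemma \ref{config}. For small $\epsilon>0$ the null vectors
$$
 k_0=n,\qquad k_1=2\epsilon^{-2}l,\qquad k_2=-\epsilon^{-2}l_\epsilon,\qquad k_3=-\epsilon^{-2}l_{-\epsilon}
$$
sum to zero, by \eqref{leps}. Let $\gamma_j$ be the corresponding geodesics. Choose sources $f_j=f_{j,h}$ with momenta $k_j$ at $x$, in disjoint time intervals ordered as $I_3<I_2<I_1<t(x)<I_0$. The intervals and the functions $\rho_j$ are chosen independently of $\epsilon$. Put
$$
 u_0=G_q^-f_0,\qquad u_j=G_q^+f_j\quad(j=1,2,3).
$$
For $j\geq1$ we have $G_qf_j=u_j$ to the future of $I_j$. Hence \eqref{resolvent} gives successively $D_{f_1}\vp(f_0)=\int f_0u_1$, then
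\begin{equation}\label{double}
 D_{f_2}D_{f_1}\vp(f_0)=-\int q'u_0u_1u_2,
\end{equation}
and then
\begin{equation}\label{X}
 X_h:=D_{f_3}D_{f_2}D_{f_1}\vp(f_0)=-\int q''u_0u_1u_2u_3+\sum_{i=1}^3\int q'u_ju_k\,G_q^-(q'u_0u_i),
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. All integrands are supported in $\calS$.

\smallskip
{\sl Step 2: The high frequency limit.} Fix $\epsilon$ and write $u_j\approx e^{\rmi\theta_j/h}A_j$. For $i\geq1$ the geodesics $\gamma_0$ and $\gamma_i$ meet in $\calS$ only at $x$, so we can arrange that $A_0A_i$ is supported as close to $x$ as we wish. For the phase $\theta_0+\theta_i$ the function $\sigma$ of Lemma \ref{elliptic} has at $x$ the value $\sigma_i=2g(k_0,k_i)$, and
$$
 \sigma_1=4\epsilon^{-2},\qquad\sigma_2=\sigma_3=-2\epsilon^{-2},\qquad \sum_i\sigma_i^{-1}=-\tfrac34\epsilon^2 .
$$
That lemma therefore applies to the last term of \eqref{X}. With $\Theta=\sum_j\theta_j$ and any fixed $N$ we obtain
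$$
 X_h(\vp)=-\int e^{\rmi\Theta/h}Q_h^\vp+O(h^N),\qquad
 Q_h^\vp=q''A_0A_1A_2A_3+h^2\sum_{i=1}^3q'A_jA_k\,E_{i,h}^q(q'A_0A_i).
$$
We have $\Theta(x)=0$ and $\nabla\Theta(x)=\sum_jk_j=0$. Moreover $\Im\Theta\geq c\dist(\cdot,x)^2$ near $x$, since $\gamma_0$ and $\gamma_1$ have different directions. Thus \eqref{stat} applies. All limits below are uniform for $\vp$ in bounded sets. Let
$$
 c_j(\vp)=\frac{\rmi}{2}\int_{\gamma_j}q\rho_j\,\der s
$$
be the integrals in \eqref{phase}. There are three cases.
\begin{itemize}
\item If $p\geq5$, then $h^{-d/2}X_h\to-\kappa\, q''(x)$.
\item If $p=4$, then $q''=v$ does not depend on $\vp$, and
$$
 h^{-d/2-1}\big(X_h-X_h(0)\big)\to-\kappa\, v(x)\sum_{j=0}^3c_j .
$$
\item If $p=3$, then $q''=0$ and $q'=v$. Since $E_{i,h}^q-E_{i,h}^0=O(h^2)$,
$$
 h^{-d/2-3}\big(X_h-X_h(0)\big)\to\tfrac34\epsilon^2\kappa\, v(x)^2\sum_{j=0}^3c_j .
$$
\end{itemize}

\smallskip
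{\sl Step 3: Localization.} For $p\geq5$ we have shown that $\vp(x)^{p-4}\in\calL(\calO)$. For $p=3,4$ we have shown that $\sum_jc_j\in\calL(\calO)$. If $j\geq1$, the affine parameter in $c_j$ runs over an interval of length $O(\epsilon^2)$, whereas $c_0$ does not depend on $\epsilon$. Letting $\epsilon\to0$ gives $c_0\in\calL(\calO)$. By the last statement of Lemma \ref{config}, the argument also applies at all points $x'\in\gamma_0$ near $x$, with the same $\gamma_0$ and $\rho_0$. Taking the difference, we see that the integral of $q$ along $\gamma_0$ from $x$ to $x'$ lies in $\calL(\calO)$. Dividing by the affine length and letting $x'\to x$ gives $\vp(x)^{p-2}\in\calL(\calO)$.

In all cases $\vp(x)^m\in\calL(\calO)$ for some $m\geq1$. As $h\searrow0$ we have
$$
 D_{f_1}\vp(x)^m=m\,\vp(x)^{m-1}u_1(x)\to m\,\vp(x)^{m-1},
$$
so the exponent can be lowered to one.
\end{proof}

\begin{theorem}\label{classical}
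Suppose that $v$ vanishes nowhere on $\hO$, and that $\calO$ is connected or the Cauchy surfaces are non-compact. Then $\vp(x)\in\calL(\calO)$ for every $x\in\hO$.
\end{theorem}

\begin{proof}
By Prop.~\ref{collision} and Lemma \ref{iterate} we have $\calL(\calO)=\calL(\calO^\sharp)=\calL(\calO^{\sharp\sharp})$. Now apply Prop.~\ref{collision} to $\calO^{\sharp\sharp}$ and use Lemma \ref{sharp}.
\end{proof}

\subsection{Unique continuation}

In the quantum theory only the linear parts $\der X(0)$ of the iterated brackets will be used. They have to be paired with distributions, because the matrix element of a field against an arbitrary vector need not be smooth. A collision of three waves shows that the distributions in question are in fact smooth.

\begin{proposition}\label{regular}
Let $\psi\in\mathcal D'(M)$ satisfy $P\psi=0$ and
\begin{equation}\label{annih}
 \psi(\der X(0))=0\quad\text{for all iterated brackets $X$ in $\calO$}.
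\end{equation}
Then $\psi$ is smooth near every $x_0\in\calO^\sharp$ with $v(x_0)\neq0$.
\end{proposition}

\begin{proof}
Taking $X=\vp(f)$ shows that $\psi=0$ on $\calO$. Choose $l$ and $n$ at $x_0$ by Lemma \ref{config}, and extend them to smooth null vector fields near $x_0$ with $g(l,n)=1$. By propagation of singularities, an element $\xi_0$ of $\WF(\psi)$ over $x_0$ would be null and parallel to neither $l$ nor $n$. We show that no such $\xi_0$ lies in $\WF(\psi)$.

For $(x,\xi)$ near $(x_0,\xi_0)$ write $-\xi=\alpha l+\beta n+\eta e$, where $e$ is a unit vector orthogonal to $l$ and $n$, and $\eta\geq0$. At $(x_0,\xi_0)$ we have $2\alpha\beta=\eta^2\neq0$, so $\alpha$, $\beta$, $\eta$ and $e$ depend smoothly on $(x,\xi)$. For a fixed small $\epsilon>0$ the vectors
$$
 k_0=(\beta-\tfrac12\epsilon\eta)\,n,\qquad k_1=\epsilon^{-1}\eta\, l_\epsilon,\qquad k_2=(\alpha-\epsilon^{-1}\eta)\,l
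$$
are null, non-zero and pairwise non-parallel, and their sum is $-\xi$. Choose sources $f_0,f_1,f_2$, depending smoothly on $(x,\xi)$, in time intervals $I_2<I_1<t(x)<I_0$. Their momenta at $x$ are $k_0$, $k_1$ and $k_2/m$, where $m=\max(p-3,1)$. Put $X=D_{f_2}^mD_{f_1}\vp(f_0)$, and let $u_0,u_1,u_2$ be the beams at $\vp=0$.

If $p\geq4$, the lowest non-constant term of $D_{f_1}\vp(f_0)$ is $-\int q\,u_0u_1$, and therefore
$$
 \der X(0)=-v\,u_0u_1u_2^{p-3}.
$$
If $p=3$, differentiating \eqref{double} gives
$$
 \der X(0)=v\left(u_0\,G^+(vu_1u_2)+u_1\,G^-(vu_0u_2)+u_2\,G^-(vu_0u_1)\right).
$$
At any common point of two distinct null geodesics the sum of their tangents is not null. Hence Lemma \ref{elliptic} applies to all three terms if the beams are thin enough and $(x,\xi)$ is close enough to $(x_0,\xi_0)$. The leading amplitude at $x$ is $-h^2v(x)^2\sum_{i<j}\sigma_{ij}^{-1}$, where $\sigma_{ij}=2g(k_i,k_j)$. At $(x_0,\xi_0)$ the three real numbers $\sigma_{ij}$ have sum $g(\xi_0,\xi_0)=0$, so that
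$$
 \sum_{i<j}\sigma_{ij}^{-1}=-\frac{\sigma_{01}^2+\sigma_{02}^2+\sigma_{12}^2}{2\sigma_{01}\sigma_{02}\sigma_{12}}\neq0 .
$$

In both cases, after division by $h^2$ if $p=3$, we have $\der X(0)\approx e^{\rmi\Theta/h}Q_h$. Here $Q_h$ is supported near $x_0$ and $Q_0(x)\neq0$, while $\Theta(x)=0$, $\nabla\Theta(x)=-\xi$ and $\Im\Theta\geq c\dist(\cdot,x)^2$. By \eqref{annih} and Lemma \ref{fbi} we conclude that $(x_0,\xi_0)\notin\WF(\psi)$.
\end{proof}

The following statement will take the place of Holmgren's theorem.

\begin{theorem}\label{ucp}
Suppose that $v$ vanishes nowhere on $\hO$, and let $\psi\in\mathcal D'(M)$ satisfy $P\psi=0$ and \eqref{annih}. Assume either that $\calO$ is connected, or that $\psi$ is smooth and the Cauchy surfaces are non-compact. Then $\psi=0$ on $\hO$.
\end{theorem}

\begin{proof}
If $\psi$ is smooth, the map $X\mapsto\partial_\psi X(0)$ is continuous on $\mathcal F$ and vanishes on $\calL(\calO)$. By Theorem \ref{classical} it vanishes on $\vp(x)$ for $x\in\hO$, which means that $\psi(x)=0$. This argument does not use the equation $P\psi=0$.

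If $\calO$ is connected, $\psi$ is smooth on $\hO$ by Prop.~\ref{regular} and Lemma \ref{sharp}. Given $x\in\hO$, choose a connected open set $\calO_1\Subset\calO$ with $x\in\hO_1$, and a function $\zeta\in C_0^\infty(\hO)$ equal to one on $\hO_1$. The first argument then applies to $\zeta\psi$ and $\calO_1$.
\end{proof}

\section{Interacting quantum fields on spacetimes}\label{qftsec}

We recall the construction of perturbative interacting fields from \cite{BF,HW1,HW2}, in the formulation of \cite{Re} and with $\hbar=1$. Let $V^\pm\subset T^*M\setminus0$ be the sets of future and past directed causal covectors. Put $\overline V{}^\pm=V^\pm\cup0$ and
$$
 \Gamma_m=(\overline V{}^+)^m\cup(\overline V{}^-)^m\subset T^*M^m .
$$

\subsection{The algebra of Wick polynomials}

Let $\omega_2$ be the two-point function of a quasifree Hadamard state for $P$. It is a bisolution with $\WF(\omega_2)\subset V^-\times V^+$ and $\omega_2(f,f')-\omega_2(f',f)=-\rmi\int fGf'$. The algebra $\calW$ consists of the polynomials
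$$
 F(\vp)=\sum_mF_m(\vp^{\otimes m}),
$$
where $F_m$ is a symmetric compactly supported distribution on $M^m$ with $\WF(F_m)\cap\Gamma_m=\emptyset$. The involution is complex conjugation, and the product is given by Wick's theorem,
$$
 FB=\sum_k\frac1{k!}\big\langle F^{(k)},\omega_2^{\otimes k}B^{(k)}\big\rangle,
$$
where $F^{(k)}$ is the $k$-th derivative with respect to $\vp$. For an open set $\calU$ the elements with $\supp F_m\subset\calU^m$ form a subalgebra $\calW(\calU)$.

\subsection{States and matrix elements}

\begin{definition}
An {\sl admissible functional} is a map $\ell(F)=\sum_m\langle w_m,F_m\rangle$ on $\calW$, where $w_m\in\mathcal D'(M^m)$ solves $Pw_m=0$ in each variable and $\WF(w_m)\subseteq\Gamma_m$. It is a {\sl Hadamard functional} if all $w_m$ are smooth. The coarsest topologies for which these functionals are continuous are called the {\sl weak topology} and the {\sl Hadamard topology}, respectively.
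\end{definition}

The pairings exist by H\"ormander's criterion. Neither topology separates elements that differ by the free field equation, and this is how that equation is imposed.

Every Hadamard state is a Hadamard functional (\cite{HoR}). The algebra $\calW$ acts on the dense subspace $\calW\Omega$ of the Fock space $\mathcal H$ of $\omega_2$, where $\Omega$ is the Fock vacuum. For an arbitrary $u\in\mathcal H$ the functional $F\mapsto\langle u,F\Omega\rangle$ is admissible. Indeed, $w_m$ is then a multiple of the scalar product of $u$ with the symmetrized $m$-th tensor power of $\vp(\cdot)\Omega$, and the latter distribution has its wavefront set in $V^+$.

\begin{lemma}\label{topology}
In both topologies multiplication is separately continuous, and the unital algebra generated by the $\vp(f)$, $f\in C_0^\infty(\calU)$, is dense in $\calW(\calU)$.
\end{lemma}

\begin{proof}
The first statement is proved in Appendix \ref{appb}. A product $\vp(f_1)\cdots\vp(f_m)$ in $\calW$ is the pointwise product plus terms of lower degree of the same kind. By induction on $m$, an admissible functional that vanishes on all such products has $w_m=0$ on $\calU^m$, and so vanishes on $\calW(\calU)$. The Hahn--Banach theorem gives the second statement.
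\end{proof}

In particular the closure of a subalgebra is a subalgebra. On the space $\calW[[\lambda]]$ of formal series $X=\sum_k\lambda^kX_k$ we use the topologies of convergence of each coefficient.

\subsection{Interacting fields}

A local functional is the integral of a polynomial in $\vp$ and its derivatives with coefficients in $C_0^\infty(M)$. Renormalized time-ordered products are symmetric multilinear maps $T$ from local functionals to $\calW$, with $T(\vp(f))=\vp(f)$. Their generating series is
$$
 S(F)=1+\sum_{m\geq1}\frac{\rmi^m}{m!}T(F,\ldots,F).
$$
Fix a potential
$$
 V(x,\vp)=\frac{v(x)}{p!}\vp^p+\sum_{j<p}v_j(x)\vp^j,\qquad p\geq3,
$$
with smooth real coefficients, where $v$ vanishes nowhere on $M$. For $\chi\in C_0^\infty(M,\R)$ put $L_\chi=-\lambda\int\chi V$. Bogoliubov's formula
$$
 S_\chi(F)=S(L_\chi)^{-1}S(L_\chi+F)=1+\sum_{m\geq1}\frac{\rmi^m}{m!}T_\chi(F,\ldots,F)
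$$
defines the interacting time-ordered products $T_\chi(F_1,\ldots,F_m)\in\calW[[\lambda]]$. The interacting field is $\Phi(f)=T_\chi(\vp(f))$. Time-ordered products with the following properties exist on every globally hyperbolic spacetime (\cite{BF,HW2,DF1,Re}). We fix any such choice and use nothing else about it.

\begin{enumerate}[(T1)]
\item If the $F_j$ are supported in $\calU$, then $T(F_1,\ldots,F_m)\in\calW(\calU)$.
\item If $\supp F\cap J^-(\supp F')=\emptyset$, then
$$
 S(F+H+F')=S(F+H)S(H)^{-1}S(H+F').
$$
\item The coefficient of $\lambda^k$ in $\Phi(f)$ has degree at most $1+k(p-2)$ in $\vp$. Its homogeneous part of this degree is the corresponding term of $\vp(f)\circ r$, where $r$ is the series \eqref{moller} with $\chi v$ in place of $v$.
\end{enumerate}

Property (T3) is the classical limit. Only connected graphs contribute to $\Phi(f)$, a connected graph with $k+1$ vertices has at least $k$ lines, and every line removes two fields. The graphs with exactly $k$ lines are trees. They need no renormalization and sum to the classical solution (\cite[Sect.~5]{DF1}, \cite{HaR}).

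\begin{definition}
Let $\calA(\calO)$ be the algebra of all $X\in\calW[[\lambda]]$ such that, for some $k$, the element $\lambda^kX$ is a polynomial in the $\Phi(f)$, $f\in C_0^\infty(\calO)$, with coefficients in $\C[[\lambda]]$. Let $\calR(\calO)$ be its weak closure. Let $\calB(\calO)$ be the weak closure of the unital $\C[[\lambda]]$-algebra generated by all $T_\chi(F_1,\ldots,F_m)$ with $\supp F_j\subset\calO$. We write $\calR_H(\calO)$ and $\calB_H(\calO)$ for the closures in the Hadamard topology.
\end{definition}

Thus $\calR(\calO)$ is generated by the field alone, whereas $\calB(\calO)$ contains all composite fields and their time-ordered products. Division by $\lambda$ is allowed in $\calA(\calO)$ whenever the result is again a power series. This expresses that the coupling is not zero.

The first consequence of Section \ref{classsec} concerns the leading coefficients of $\calA(\calO)$.

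\begin{proposition}\label{leading}
Suppose that $\chi=1$ on $\hO$, and let $\calA_0=\{X_0\mid X\in\calA(\calO)\}$. If $\calO$ is connected, the weak closure of $\calA_0$ contains $\calW(\hO)$. If the Cauchy surfaces are non-compact, the closure of $\calA_0$ in the Hadamard topology contains $\calW(\hO)$ for arbitrary $\calO$.
\end{proposition}

\begin{proof}
Say that $Y\in\calW[[\lambda]]$ has order $a$ if $\deg Y_k\leq a+k(p-2)$ for all $k$. Its symbol is then the sum over $k$ of the homogeneous parts of $Y_k$ of degree $a+k(p-2)$, a formal series in $\vp$. By Wick's theorem the commutator of elements of orders $a$ and $a'$ has order $a+a'-2$, and its symbol is $-\rmi$ times the free Poisson bracket of the symbols.

Let $X=D_{f_m}\cdots D_{f_1}\vp(f_0)$ be an iterated bracket in $\calO$ for the coefficient $\chi v$. By (T3) and \eqref{intertwine}, the element
$$
 C=[\ldots[[\Phi(f_0),\Phi(f_1)],\Phi(f_2)],\ldots,\Phi(f_m)]
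$$
has order $1-m$ and symbol $(-\rmi)^mX\circ r$. The linear term of $X\circ r$ is $\vp(\der X(0))$. If it is not zero, then $k=m/(p-2)$ is an integer. The coefficients $C_j$ with $j<k$ are constants, and $C_k$ is the sum of a constant and $(-\rmi)^m\vp(\der X(0))$. Subtracting the constants and dividing by $\lambda^k$ shows that
$$
 \vp(\der X(0))\in\calA_0 .
$$
If an admissible functional vanishes on $\calA_0$, its component $\psi=w_1$ therefore satisfies \eqref{annih}. By Theorem \ref{ucp} and the Hahn--Banach theorem, the relevant closure of $\calA_0$ contains $\vp(f)$ for every $f\in C_0^\infty(\hO)$. Since $\calA_0$ is a unital algebra, Lemma \ref{topology} finishes the proof.
\end{proof}

The higher coefficients of an interacting field are not localized where the field is, since they depend on the interaction in its past. To deal with this we place a copy of the free algebra inside the interacting one. The argument is the usual change of the cut-off function (\cite{BF}; compare \cite{CF}).

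\begin{lemma}\label{sandwich}
Suppose that $\chi=1$ on $\hO$, and let $K\subset\hO$ be compact and causally convex. There are a function $\chi_0\in C_0^\infty(M,\R)$ equal to one near $K$, an open set $\calU\supset\supp\chi_0$, and an inner automorphism $\beta$ of $\calW[[\lambda]]$ such that
\begin{enumerate}[(i)]
\item $\beta(S_{\chi_0}(F))=S_\chi(F)$ whenever $\supp F\subseteq K$,
\item $\beta(\calW(\calU)[[\lambda]])\subseteq\calB(\hO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two cut-off functions $\chi'$ and $\chi''$ agree near a compact causally convex set $K'$. A partition of unity gives $\chi''-\chi'=\eta_++\eta_-$, where $\supp\eta_\pm$ is contained in $\supp(\chi''-\chi')$ and does not meet $J^\mp(K')$. Two applications of (T2) show that
\begin{equation}\label{change}
 S_{\chi''}(F)=S_{\chi'+\eta_-}(F)=S_{\chi'}(L_{\eta_-})^{-1}S_{\chi'}(F)S_{\chi'}(L_{\eta_-}),\qquad\supp F\subseteq K'.
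\end{equation}

Choose $\chi_0\in C_0^\infty(\hO)$ equal to one near $K$. Choose a compact causally convex set $K_1\subset\hO$ whose interior $\calU$ contains $\supp\chi_0$, and $\chi_1\in C_0^\infty(\hO)$ equal to one near $K_1$. Since $\chi-\chi_1$ vanishes near $K_1$, formula \eqref{change} provides an inner automorphism $\alpha$ with
\begin{equation}\label{alpha}
 \alpha(S(F))=S_{\chi-\chi_1}(F)=S_\chi(-L_{\chi_1})^{-1}S_\chi(F-L_{\chi_1}),\qquad\supp F\subseteq K_1 .
\end{equation}
The part linear in $F$ shows that $\alpha(\vp(f))\in\calB(\hO)$ for $f\in C_0^\infty(\calU)$. By Lemma \ref{topology}, $\alpha$ maps $\calW(\calU)[[\lambda]]$ into $\calB(\hO)$.

It also follows from \eqref{alpha} that $\alpha(S_{\chi_0}(F))=S_{\chi-\chi_1+\chi_0}(F)$. The function $\chi_0-\chi_1$ vanishes near $K$ and is supported in $\hO$. By \eqref{change} there is therefore an element $Z=1+O(\lambda)$ of $\calB(\hO)$ with $S_{\chi-\chi_1+\chi_0}(F)=Z^{-1}S_\chi(F)Z$ for $\supp F\subseteq K$. We take $\beta=Z\alpha(\cdot)Z^{-1}$.
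\end{proof}

\subsection{The free field as an example}\label{freesec}

Let $V=0$, so that $\Phi(f)=\vp(f)$. Suppose that a real smooth solution of $P\psi=0$ vanishes on $\calO$ but not on $\hO$. Then $F\mapsto F(0)$ and $F\mapsto F(\psi)$ are Hadamard states that agree on $\calO$ and differ on $\hO$. Hence $\calR(\calO)\neq\calR(\hO)$ and $\calR_H(\calO)\neq\calR_H(\hO)$. This happens in each of the following situations.

\begin{enumerate}[(a)]
\item Let $M=\R\times(\R/2\pi\mathbb Z)^{d-1}$ be flat and $P=\Box$. Let $\calO$ be a thin tube around the timelike geodesic $(t,ct,0,\ldots,0)$, $0\leq t\leq t_1$, where $t_1>2\pi\sqrt{d-1}$ and $0<(1-c)t_1<1$. Then $\hO$ contains a Cauchy surface. We can take $\psi=a(t-x^1)$, where $a\neq0$ is $2\pi$-periodic and vanishes on $[-1,2]$.
\item Let $M$ be Minkowski spacetime and $P=\Box$. Let $\calO$ consist of two small balls around $(\pm1,0,\ldots,0)$. We can take $\psi=a(t-x^1)$ with $a\neq0$ supported near $0$.
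\item Alinhac and Baouendi (\cite{AB}) showed that unique continuation across a timelike hyperplane can fail for a smooth complex potential. Liao, L\"u and Zhang (\cite[Th.~2.3]{LLZ}) have recently constructed real smooth $\mu$ and $\psi$ near $0\in\R^{1+2}$ such that $(\Box+\mu)\psi=0$, $\psi=0$ for $x^2\leq0$, and $\psi(0,0,x^2)>0$ for $x^2>0$. Let $M$ be a small double cone centered at $0$, and let $\calO$ be a thin tube in $\{x^2<0\}$ running close to the time axis. Then $\psi$ does not even vanish on the timelike envelope of $\calO$.
\end{enumerate}

The theorems below apply to all three geometries once the interaction is switched on.

\section{The causal hull theorem}\label{mainsec}

In this section $(M,g)$ is any smooth globally hyperbolic spacetime of dimension $d\geq3$, and $P$, $V$ and $T$ are as in Section \ref{qftsec}. We let $\calO$ be a relatively compact open set and choose $\chi=1$ on $\hO$. By \eqref{change} the local observables do not depend on this choice, up to inner automorphisms. Since the hull of an increasing union is the union of the hulls, unbounded regions are covered by exhaustion.

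\begin{theorem}\label{main}
If $\calO$ is connected, then $\calR(\calO)=\calR(\hO)=\calB(\hO)$.
\end{theorem}

\begin{theorem}\label{main2}
If the Cauchy surfaces of $M$ are non-compact, then $\calR_H(\calO)=\calR_H(\hO)=\calB_H(\hO)$, whether or not $\calO$ is connected.
\end{theorem}

The hull contains every timelike curve whose endpoints it contains. It therefore contains the timelike envelope of \cite{SW1}, and Theorem \ref{main} includes the timelike tube theorem.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
We give the proof of Theorem \ref{main}. For Theorem \ref{main2} one replaces admissible functionals by Hadamard functionals, adds the subscript $H$, and omits the word ``connected''.

Clearly $\calR(\calO)\subseteq\calR(\hO)$. Let $X\in\calA(\hO)$, and apply Lemma \ref{sandwich} to a set $K$ containing the supports of the test functions that occur in $X$. By (i) and (T1) we have $\beta^{-1}(X)\in\calW(\calU)[[\lambda]]$, so $X\in\calB(\hO)$ by (ii). Hence $\calR(\hO)\subseteq\calB(\hO)$, and it remains to prove that $\calB(\hO)\subseteq\calR(\calO)$.

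We use the Hahn--Banach theorem. A continuous linear form on $\calW[[\lambda]]$ depends on finitely many coefficients. It therefore assigns to $X$ the coefficient of $\lambda^{L-1}$ in $\omega(X)$, for some $L$ and some $\C[[\lambda]]$-linear map $\omega=\sum_{j<L}\lambda^j\ell_j$ with admissible $\ell_j$. Suppose that it vanishes on $\calA(\calO)$. Since $\calA(\calO)$ is stable under multiplication by $\lambda$, this means that
\begin{equation}\label{hyp}
 \omega(X)=O(\lambda^L)\quad\text{for all }X\in\calA(\calO).
\end{equation}
We show by induction on $N\leq L$ that
\begin{equation}\label{ind}
 \omega(X)=O(\lambda^N)\quad\text{for all }X\in\calB(\hO).
\end{equation}
The case $N=0$ is empty, and the case $N=L$ proves the theorem.

Assume \eqref{ind} for some $N<L$. By continuity it suffices to show that $\omega(X)=O(\lambda^{N+1})$ when $X$ is a polynomial in finitely many products $T_\chi(F_1,\ldots,F_m)$ with supports in $\hO$. Choose a connected open set $\calO_1\Subset\calO$ such that $\hO_1$ contains all these supports. Let $K$ be the causal hull of the closure of $\calO_1$, and take $\chi_0$, $\calU$ and $\beta$ from Lemma \ref{sandwich}.

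For $F\in\calW$ let $\ell(F)$ be the coefficient of $\lambda^N$ in $\omega(\beta(F))$. Since $\beta$ is inner, $\ell$ is continuous by Lemma \ref{topology}. By \eqref{ind} and Lemma \ref{sandwich}(ii) we have $\omega(\beta(F))=O(\lambda^N)$ for all $F\in\calW(\calU)$. Consequently
\begin{equation}\label{key}
 \omega(\beta(Y))=\lambda^N\ell(Y_0)+O(\lambda^{N+1})\quad\text{for all }Y\in\calW(\calU)[[\lambda]].
\end{equation}

Let $Y$ belong to the algebra $\calA(\calO_1)$ formed with the cut-off function $\chi_0$. Then $Y\in\calW(\calU)[[\lambda]]$ by (T1), and $\beta(Y)\in\calA(\calO)$ by Lemma \ref{sandwich}(i). Since $N<L$, comparison of \eqref{hyp} and \eqref{key} gives $\ell(Y_0)=0$. By Prop.~\ref{leading}, applied to $\calO_1$ and $\chi_0$, the functional $\ell$ vanishes on $\calW(\hO_1)$.

Finally, $X=\beta(Y)$, where $Y$ is now the same polynomial in the products $T_{\chi_0}(F_1,\ldots,F_m)$. Its leading coefficient $Y_0$ is a polynomial in the free products $T(F_1,\ldots,F_m)$. By (T1) we have $Y\in\calW(\calU)[[\lambda]]$ and $Y_0\in\calW(\hO_1)$. Hence \eqref{key} gives $\omega(X)=O(\lambda^{N+1})$, which completes the induction.
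\end{proof}

We now translate the theorems into the language of commutants used in \cite{SW1}, and into that of states. Let $A$ be a bounded operator on $\mathcal H$, or a formal power series of bounded operators. We say that $A$ {\sl commutes weakly} with $X\in\calW[[\lambda]]$ if $\langle u,AXu'\rangle=\langle X^*u,Au'\rangle$ for all $u,u'\in\calW\Omega$.

\begin{corollary}
Let $\calO$ be connected. If $A$ commutes weakly with $\Phi(f)$ for all $f\in C_0^\infty(\calO)$, then it commutes weakly with every element of $\calB(\hO)$.
\end{corollary}

\begin{proof}
Put $\omega(X)=\langle A^*u,Xu'\rangle-\langle X^*u,Au'\rangle$. By Lemma \ref{topology} and the discussion preceding it, the coefficients of $\omega$ are weakly continuous. Since $\calW\Omega$ is invariant under $\calW$, the operator $A$ commutes weakly with all products of fields in $\calO$. As $\omega(\lambda^kX)=\lambda^k\omega(X)$, it follows that $\omega$ vanishes on $\calA(\calO)$, and hence on $\calR(\calO)=\calB(\hO)$.
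\end{proof}

\begin{corollary}
Suppose that $\calO$ is connected or that the Cauchy surfaces are non-compact. Let $\omega$ and $\omega'$ be Hadamard states, or more generally formal power series of Hadamard functionals. If
$$
 \omega(\Phi(f_1)\cdots\Phi(f_m))=\omega'(\Phi(f_1)\cdots\Phi(f_m))
$$
for all $m\geq0$ and all $f_j\in C_0^\infty(\calO)$, then $\omega=\omega'$ on $\calB(\hO)$.
\end{corollary}

\begin{proof}
The difference vanishes on $\calA(\calO)$ and is continuous in both topologies.
\end{proof}

\begin{rem}
The closures respect locality. By (T2) and Lemma \ref{topology}, every element of $\calR_H(\calO)$ commutes, modulo the field equation, with the fields supported at spacelike separation from $\calO$.
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{main2} holds in the weak topology, or for compact Cauchy surfaces. In the latter case a null geodesic from $\calO$ and one returning to $\calO$ may be forced to meet several times, and our argument does not separate the collisions. We also make no claim about models constructed beyond perturbation theory.
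\end{rem}

\begin{appendix}

\section{Wave packets and the wavefront set}

The following is a form of the familiar characterization of the wavefront set by FBI transforms. We include the proof of the version that is used in Prop.~\ref{regular}.

\begin{lemma}\label{fbi}
Let $B$ and $B'$ be closed balls in $\R^d$ centered at $x_0$ and $\xi_0\neq0$, let $K$ be a compact neighborhood of $B$, and let $\psi$ be a distribution near $K$. Let $\Theta(x,\xi,y)$ be smooth near $B\times B'\times K$ with
$$
 \Theta=\xi\cdot(x-y)+O(|x-y|^2),\qquad\Im\Theta\geq c|x-y|^2,\quad c>0 .
$$
Suppose that for every $N$ there is a polynomial $Q_h(x,\xi,y)$ in $h$, with smooth coefficients supported in $y\in K$, such that $Q_0(x,\xi,x)\neq0$ and
$$
 \psi\big(e^{\rmi\Theta(x,\xi,\cdot)/h}Q_h(x,\xi,\cdot)\big)=O(h^N)
$$
uniformly on $B\times B'$. Then $(x_0,\xi_0)\notin\WF(\psi)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a test function supported in the interior of $B$. We multiply the hypothesis by $h^{-d/2}e^{-\rmi x\cdot\xi/h}\zeta(x)$ and integrate over $x$. This gives $\psi(e^{-\rmi y\cdot\xi/h}M_h\zeta)=O(h^{N-d/2})$, where
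$$
 (M_h\zeta)(y)=h^{-d/2}\int e^{\rmi(\Theta-\xi\cdot(x-y))/h}Q_h(x,\xi,y)\zeta(x)\,\der x .
$$
Substituting $x=y+h^{1/2}z$ and using Taylor's formula, we obtain an asymptotic expansion $M_h\zeta\sim\sum_jh^{j/2}M_j\zeta$ in $C_0^\infty(K)$, uniformly in $\xi$. The $M_j$ are differential operators, and $M_0$ is multiplication by the product of $Q_0(y,\xi,y)$ and a non-zero Gaussian integral.

Fix a cut-off function $\zeta_0$ supported in the interior of $B$ with $\zeta_0(x_0)=1$. Since $M_0$ is invertible, we can solve recursively for a polynomial $\zeta$ in $h^{1/2}$, depending smoothly on $\xi$ and supported in $\supp\zeta_0$, such that $M_h\zeta=\zeta_0+O(h^N)$ in $C_0^\infty(K)$. If $\psi$ has order $m$ on $K$, it follows that $\widehat{\zeta_0\psi}(\xi/h)=O(h^{N-m-d/2})$ uniformly for $\xi\in B'$. As $N$ is arbitrary, this is the claim.
\end{proof}

\section{Continuity of the product}\label{appb}

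We show that if $\ell$ is an admissible or a Hadamard functional and $B\in\calW$, then so is $F\mapsto\ell(FB)$. Multiplication from the other side is treated in the same way. This is the first statement of Lemma \ref{topology}.

By Wick's theorem, the distribution paired with $F_n$ in $\ell(FB)$ is a finite linear combination of distributions
$$
 \tilde w(x_1,\ldots,x_n)=\int\mathcal K(x,y)B_m(y)\,\der y,\qquad
 \mathcal K=\prod_{j\leq k}\omega_2(x_j,y_j)\;w(x_{k+1},\ldots,x_n,y_{k+1},\ldots,y_m),
$$
where $w=w_{n+m-2k}$. Let $(\xi,\eta)$ be the covector part of an element of $\WF(\mathcal K)$. For $j\leq k$ the pair $(\xi_j,\eta_j)$ is zero or lies in $V^-\times V^+$. The remaining entries lie all in $\overline V{}^+$ or all in $\overline V{}^-$.

If $\xi=0$, then $\eta\in\Gamma_m$, so $-\eta\notin\WF(B_m)$. By \cite[Th.~8.2.13]{Ho} the distribution $\tilde w$ is therefore well defined. Moreover, every $\xi\in\WF(\tilde w)$ comes from some $(\xi,\eta)\in\WF(\mathcal K)$ with $\eta=0$ or $-\eta\in\WF(B_m)$. If the remaining entries lie in $\overline V{}^-$, then $\xi\in(\overline V{}^-)^n$. If they lie in $\overline V{}^+$, then $\eta\in\Gamma_m$, which forces $\eta=0$. Hence $\xi_j=0$ for $j\leq k$, and $\xi\in(\overline V{}^+)^n$. This proves that $\WF(\tilde w)\subseteq\Gamma_n$. If $w$ is smooth, the remaining entries vanish, and the second argument shows that $\tilde w$ is smooth. Finally, $\tilde w$ solves the equation in each variable because $\omega_2$ and $w$ do.

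\end{appendix}

\end{document}
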